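\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\tc}{\otimes_{\rm c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Three-Dimensional Test for Relative Weak Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 46L06, 46L07; Secondary 46A55, 47L25.}
\thanks{Key words. operator system, relative weak injectivity, Riesz interpolation, nuclearity, C*-system}

\begin{abstract}
We prove that relative weak injectivity of an arbitrary pair of operator systems is decided by the maximal tensor product with one three-dimensional operator system, the dual of the affine functions on a regular pentagon. The dimension is optimal. The pentagon, and also Namioka and Phelps' system $\cl W_6$, give tests for the weak expectation property and for nuclearity of all operator systems. We show that the commuting and the maximal tensor products of two operator systems agree only when one of them is a C*-system, and that C*-quasi-nuclearity implies C*-nuclearity. This answers three questions of Kavruk.
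\end{abstract}

\maketitle

Relative weak injectivity is Kirchberg's relative form \cite{Kirchberg} of Lance's weak expectation property (WEP) \cite{Lance}. An operator subsystem $\cl S_1$ of $\cl S_2$ is \textit{relatively weakly injective}, or \textit{w.r.i.}, in $\cl S_2$ when some unital completely positive (ucp) map $\cl S_2\to\cl S_1^{**}$ fixes $\cl S_1$. The main theorem of Kavruk's paper \cite{K} shows that this happens exactly when
$$
\cl S_1\tmax\cl R^*\subseteq\cl S_2\tmax\cl R^*
$$
for every \textit{matrix system} $\cl R$, that is, for every operator subsystem of every matrix algebra. The criteria for WEP, for nuclearity and for C*-systems in \cite{K} run over the same infinite family. Kavruk asks whether, for w.r.i., WEP and nuclearity, the family can be replaced by the single Namioka--Phelps system $\cl W_6=\cl W_{3,3}$, where
$$
\cl W_{p,q}=\Big\{(a_1,\dots,a_p,b_1,\dots,b_q):\ \tfrac1p\textstyle\sum a_i=\tfrac1q\sum b_j\Big\}\subseteq\ell^\infty_{p+q}.
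$$

\smallskip

Single tests are known in the presence of a multiplication. The four-dimensional system $\cl W_{2,3}$ and its dual test WEP, nuclearity and w.r.i.\ for C*-algebras \cite{KRiesz}, \cite{KNP}, \cite{KC}, and nuclearity for C*-systems \cite{K}. Building on work of Scherer \cite{Scherer}, Harris \cite{Harris} recently constructed a three-dimensional system which detects nuclear C*-algebras; it is not exact, so it is not a matrix system. For general operator systems, Lupini \cite{Lupini} characterized WEP by the matricial Riesz separation property, which again is an infinite family of tests.

\smallskip

Our main result is that one test suffices, with no hypothesis on $\cl S_1$ or $\cl S_2$. One may take $\cl R=\cl W_6$ or $\cl W_{2,3}$. One may also take the three-dimensional system $\cl P_5$, where
$$
\cl P_m={\rm span}\{1,u,u^*\}\subseteq\ell^\infty(\bb Z_m),\qquad u(l)=e^{2\pi il/m},\quad m\geq3,
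$$
consists of the affine functions on a regular $m$-gon. Each of these choices gives tests for WEP and nuclearity as well, which answers the first two questions of \cite{K}. The dimension cannot be lowered, and no finite-dimensional test works at a bounded matrix level. We determine exactly which of the systems $\cl P_m$ and $\cl W_{p,q}$, and which graph operator systems, can be used. For graphs this sharpens the theorem of Dor-On and Russell \cite{DR} that the system of a graph is C*-nuclear if and only if the graph is 2-chordal: every other graph gives a test. The main step is to realize an arbitrary matrix system as a retract of a system defined by five subspaces of a Hilbert space.

\smallskip

For \textit{C*-systems}, the operator systems whose bidual is a C*-algebra \cite{KW}, we find all possible tests. We prove that $\cl S\tc\cl T=\cl S\tmax\cl T$ if and only if $\cl S$ or $\cl T$ is a C*-system. By Kennedy and Shamovich \cite{KS}, C*-systems correspond to non-commutative Choquet simplices. So this is a non-commutative counterpart, in arbitrary dimension, of Barker's conjecture, which was proved for finite-dimensional cones in \cite{ALPP}. In particular the square detects non-commutative simplices, just as it detects classical ones \cite{NP}. Finally we answer the third question of \cite{K} by showing that C*-quasi-nuclear operator systems are C*-nuclear.

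\smallskip

Section 1 states the known results that we use. Section 2 contains the main theorem and the test for WEP. Section 3 treats C*-systems, C*-quasi-nuclearity and nuclearity.

\section{Preliminaries}

We use the tensor products of \cite{KPTT}. Equalities and inclusions of tensor products mean that the canonical map is a complete order isomorphism or embedding, unless we say otherwise. We write cp for completely positive, $I(\cl S)$ for the injective envelope and $C_u^*(\cl S)$ for the universal C*-algebra of $\cl S$. A ucp map $\cl S\to B(\cl H)$ and the representation of $C_u^*(\cl S)$ extending it are denoted by the same letter. We call $\cl S$ a \textit{retract} of $\cl T$ if the identity of $\cl S$ factors through $\cl T$ by ucp maps.

\subsection{Duality} The dual $\cl S^*$ is ordered by $M_k(\cl S^*)^+={\rm CP}(\cl S,M_k)$. If $\cl R$ is finite dimensional, then $\cl R^*$ is an operator system with any faithful state as unit. We have $M_n^*\cong M_n$, and the dual of a matrix system is a quotient $M_n/J$ by a null-subspace \cite[Sec.~1.2]{K}. The cp maps on $\cl S\tmax\cl T$ are the linearizations of the jointly cp maps, and there are canonical identifications \cite{KPTT}
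\begin{align}
{\rm CP}(\cl S\tmax\cl T,M_k)&\cong{\rm CP}(\cl S,M_k(\cl T^*)),\label{max}\\
M_k(\cl S\tmin\cl R^*)^+&\cong{\rm CP}(\cl R,M_k(\cl S))\qquad(\dim\cl R<\infty).\label{min}
\end{align}
In particular the choice of unit in $\cl R^*$ does not affect the cones of these tensor products.

For a state $f$ on $\cl S$, the \textit{Effros system} $[f]={\rm span}\{g:0\leq g\leq f\}\subseteq\cl S^*$ is an operator system with unit $f$. A cp map $\gamma:\cl T\to M_k(\cl S^*)$ with $\gamma(1)\in M_k([f])$ takes all its values in $M_k([f])$. Indeed, $0\leq v^*\gamma(t)v\leq v^*\gamma(1)v$ for $0\leq t\leq1$ and $v\in\bb C^k$, and we can polarize.

\subsection{Dilations} By \cite[Sec.~6]{KPTT}, we have $\cl S\tc\cl T\subseteq C_u^*(\cl S)\tmax C_u^*(\cl T)$, and c agrees with max when one factor is a unital C*-algebra. By the theorems of Arveson and Stinespring, every cp map $\Phi:\cl S\tc\cl T\to B(\cl H)$ therefore has the form
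\begin{equation}\label{dil}
\Phi(s\otimes t)=W^*\rho(s)\tau(t)W,
\end{equation}
where $\rho$ and $\tau$ are ucp maps with commuting ranges. If $\Phi$ is unital then $W$ is an isometry.

A ucp map $\pi:\cl S\to B(\cl H)$ is \textit{maximal} if, whenever $\pi=V^*\rho(\cdot)V$ with $\rho$ ucp and $V$ an isometry, we have $\rho(s)V=V\pi(s)$ for $s\in\cl S$. This relation then holds on all of $C_u^*(\cl S)$. It is immediate that direct sums of maximal maps are maximal. By the theorem of Dritschel and McCullough \cite{DM}, every ucp map into some $B(\cl H)$ is a compression of a maximal one.

\subsection{Kavruk's characterizations} An operator system $\cl S$ has WEP if it is w.r.i.\ in $I(\cl S)$. It is \textit{nuclear} if $\cl S\tmin\cl T=\cl S\tmax\cl T$ for all operator systems $\cl T$, and \textit{C*-nuclear} if this holds for all unital C*-algebras $\cl T$. We need the following parts of \cite[Thms.~2.1, 2.2, 2.3]{K}.
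\begin{enumerate}
\item[(K1)] $\cl S_1$ is w.r.i.\ in $\cl S_2$ if and only if $\cl S_1\tmax\cl T\subseteq\cl S_2\tmax\cl T$ for all $\cl T$, if and only if for each matrix system $\cl R$ every ucp map $\cl S_1\to\cl R$ extends to a ucp map $\cl S_2\to\cl R$.
\item[(K2)] If $\cl S$ has WEP then $\cl S\tmin\cl R^*=\cl S\tmax\cl R^*$ for all matrix systems $\cl R$.
\item[(K3)] If $\cl S$ is a C*-system then $\cl S\tc\cl T=\cl S\tmax\cl T$ for all $\cl T$.
\end{enumerate}

\subsection{Graph systems}\label{graphs} For a graph $G$ on $n$ vertices, $\cl S_G\subseteq M_n$ consists of the matrices whose $(i,j)$ entry vanishes whenever $i$ and $j$ are distinct and non-adjacent. Following McCullough (see \cite[Sec.~2]{DR}), $G$ is \textit{2-chordal} if none of its induced subgraphs is a cycle $C_m$ with $m\geq5$, or the complement of one of the following five graphs:
\begin{enumerate}
\item[(a)] the disjoint union of an edge and a triangle;
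\item[(b)] three disjoint edges;
\item[(c)] the disjoint union of an edge and a path on four vertices;
\item[(d)] a path on six vertices;
\item[(e)] a cycle on six vertices.
\end{enumerate}
If $G$ is 2-chordal then $\cl S_G$ is C*-nuclear \cite{DR}. The square $\cl P_4\cong\cl W_{2,2}$ is also C*-nuclear \cite{KNP}.

\section{Detecting Relative Weak Injectivity}

For self-adjoint elements we write $x<y$ if $y-x\geq\delta1$ for some $\delta>0$. Condition (4) below is the complete $(2,3)$ tight Riesz interpolation property of \cite{KRiesz}, \cite{KC}.

\begin{theorem}\label{main}
Let $\cl R$ be any one of the following systems: $\cl P_m$ with $m\geq5$; $\cl W_{p,q}$ with $p,q\geq2$ and $p+q\geq5$; $\cl S_G$ with $G$ not 2-chordal. The following are equivalent for arbitrary operator systems $\cl S_1\subseteq\cl S_2$:
\begin{enumerate}
\item $\cl S_1$ is w.r.i.\ in $\cl S_2$;

\smallskip

\item $\cl S_1\tmax\cl R^*\subseteq\cl S_2\tmax\cl R^*$;

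\smallskip

\item for every $k$, every cp map $\cl S_1\to M_k(\cl R)$ extends to a cp map $\cl S_2\to M_k(\cl R)$;

\smallskip

\item for every $k$ and all self-adjoint $x_1,x_2,y_1,y_2,y_3\in M_k(\cl S_1)$, if the inequalities
$$
x_1,x_2<c<y_1,y_2,y_3
$$
have a solution $c\in M_k(\cl S_2)$, then they have a solution $c\in M_k(\cl S_1)$.
\end{enumerate}
\end{theorem}

The proof rests on a special class of matrix systems. Let $\cl D_0\subseteq\cl D$ be finite-dimensional Hilbert spaces, let $N\geq3$, and let $A_i:\cl D\to\cl K_i$, $i=1,\dots,N$, be invertible operators. Put $\cl K=\bigoplus_i\cl K_i$ and $A\zeta=(A_1\zeta,\dots,A_N\zeta)$. The subspaces
$$
\cl L=A\cl D_0,\qquad\cl M=(A\cl D)^\perp=\Big\{(\xi_i)\in\cl K:\ \textstyle\sum_iA_i^*\xi_i=0\Big\}
$$
are orthogonal. Hence
$$
\cl E=\Big\{x\in\textstyle\bigoplus_iB(\cl K_i):\ x\cl L\perp\cl M\ \text{ and }\ x^*\cl L\perp\cl M\Big\}
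$$
is a matrix system. We call it an \textit{$N$-block system}.

\begin{lemma}\label{encode}
For each $N\geq3$, every matrix system is a retract of an $N$-block system.
\end{lemma}

\begin{proof}
Let $\cl V\subseteq M_n$ be an operator system. Let $\cl H$ be $M_n$ with the Hilbert--Schmidt inner product, let $e\in\cl H$ be the identity matrix, and let $\lambda(r)$ denote left multiplication by $r\in M_n$. Let $v,w\in B(\cl H)$ be the right multiplications by two self-adjoint generators of $M_n$, so that $\{v,w\}'=\lambda(M_n)$. On $\cl H^4$, with coordinates numbered $0,1,2,3$, consider the self-adjoint operators
$$
X=\begin{bmatrix}0&1&0&0\\1&0&1&0\\0&1&v&1\\0&0&1&w\end{bmatrix},\qquad
Y=\begin{bmatrix}0&0&0&0\\0&1&0&0\\0&0&2&0\\0&0&0&3\end{bmatrix}.
$$
(Storing generators in two self-adjoint matrices, one of them diagonal, is a familiar device, used also in \cite{Scherer} and \cite{Harris}.) Both commute with $\Lambda(r)=\lambda(r)^{\oplus4}$. Fix a scalar $t>\|X\|$, and put $b_2=t+X$, $b_3=t+Y$, and $b_i=1$ for all other $i$. Define
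$$
\cl D=\cl V\oplus\cl H^3,\qquad\cl D_0=\bb Ce\oplus\cl H^3,\qquad\cl K_i=b_i^{1/2}\cl D,\qquad A_i=b_i^{1/2}|_{\cl D},
$$
and let $\cl E$ be the resulting $N$-block system.

\smallskip

For $r\in\cl V$ let $\alpha(r)$ be the direct sum of the compressions of $\Lambda(r)$ to the spaces $\cl K_i$. If $\zeta\in\cl D_0$ then $\Lambda(r)\zeta\in\cl D$, so $\Lambda(r)A_i\zeta=A_i\Lambda(r)\zeta\in\cl K_i$. Thus $\alpha(r)A\zeta=A\Lambda(r)\zeta\perp\cl M$. The same holds for $r^*$, and so $\alpha$ is a ucp map from $\cl V$ to $\cl E$.

\smallskip

To construct a left inverse, let $x=\bigoplus x_i\in\cl E$. Note that $\cl K_1=\cl D$ and $A_1$ is the identity. Extend $x_1$ by zero to an operator $z=[z_{jk}]_{j,k=0}^3$ on $\cl H^4$. Each $z_{0k}$ has range in $\cl V$. For $\zeta\in\cl D_0$ the vectors $xA\zeta$ and $x^*A\zeta$ lie in $A\cl D$, and their first coordinates show that they equal $Az\zeta$ and $Az^*\zeta$. So for $\zeta,\eta\in\cl D_0$ we have
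$$
\ip{b_iz\zeta}{\eta}=\ip{x_iA_i\zeta}{A_i\eta}=\ip{A_i\zeta}{A_iz^*\eta}=\ip{zb_i\zeta}{\eta}.
$$
In other words, $Xz-zX$ and $Yz-zY$ have zero compression to $\cl D_0$. For $Y$ this gives $z_{jk}=0$ for distinct $j,k\geq1$, and $z_{j0}e=0$ for $j\geq1$. The entries $(2,2)$, $(3,3)$ and $(2,3)$ of $Xz-zX$ now give
$$
vz_{22}=z_{22}v,\qquad wz_{33}=z_{33}w,\qquad z_{33}=z_{22}.
$$
Hence $z_{22}=\lambda(r)$ for a unique $r\in M_n$. The entry $(1,2)$, and the entry $(1,0)$ applied to $e$, give
$$
z_{02}+z_{22}=z_{11},\qquad z_{00}e=z_{11}e.
$$
Therefore $r=z_{22}e=z_{00}e-z_{02}e\in\cl V$. It follows that $\beta(x)=\lambda^{-1}(z_{22})$ defines a ucp map $\cl E\to\cl V$, and $\beta\circ\alpha$ is the identity.
\end{proof}

Fix $\cl S_1\subseteq\cl S_2$, and call a matrix system $\cl V$ \textit{admissible} if every cp map $\cl S_1\to\cl V$ extends to a cp map $\cl S_2\to\cl V$. Retracts of admissible systems are admissible. We will use the following observation.
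\begin{enumerate}
\item[$(*)$] Let $V:\cl F\to\cl G$ be a surjective operator between finite-dimensional Hilbert spaces and let $\varphi:\cl S_1\to B(\cl G)$ be cp. Then every cp extension $\psi:\cl S_2\to B(\cl F)$ of $V^*\varphi(\cdot)V$ equals $V^*\tilde\varphi(\cdot)V$ for a cp extension $\tilde\varphi$ of $\varphi$.
\end{enumerate}
Indeed, $0\leq\psi(s)\leq\|s\|V^*\varphi(1)V$ for $s\geq0$, so every value of $\psi$ vanishes on $\ker V$. We can then take $\tilde\varphi=W^*\psi(\cdot)W$, where $W$ is a right inverse of $V$.

\begin{lemma}\label{NPlemma}
Let $p\geq2$ and $q\geq3$. If $M_k(\cl W_{p,q})$ is admissible for all $k$, then every $3$-block system is admissible.
\end{lemma}

\begin{proof}
The hypothesis implies that any five cp maps $\cl S_1\to M_k$ satisfying
\begin{equation}\label{five}
\chi_1+\chi_2=\psi_1+\psi_2+\psi_3
\end{equation}
have cp extensions satisfying the same identity. To see this, rescale the maps and fill the remaining coordinates of $\cl W_{p,q}$ with the zero map, whose only cp extension is zero.

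Let $\cl E$ be a $3$-block system and let $\varphi=\bigoplus\varphi_i:\cl S_1\to\cl E$ be cp. Put $\cl F=\cl L\oplus\cl M$. The coordinate projections $V_i:\cl F\to\cl K_i$ are surjective, since they are already surjective on $\cl M$. Put $\psi_i=V_i^*\varphi_i(\cdot)V_i$. Then $\sum\psi_i$ is the compression of $\varphi$ to $\cl F$. By the definition of $\cl E$ it equals $\chi_1+\chi_2$, where $\chi_1,\chi_2:\cl S_1\to B(\cl F)$ are the compressions of $\varphi$ to $\cl L$ and to $\cl M$.

Extend these five maps so that \eqref{five} is preserved. By $(*)$, the extensions of $\chi_1$ and $\chi_2$ are still supported on $\cl L$ and $\cl M$, and the extension of $\psi_i$ is $V_i^*\tilde\varphi_i(\cdot)V_i$ for a cp extension $\tilde\varphi_i$ of $\varphi_i$. So the compression of $\bigoplus\tilde\varphi_i$ to $\cl L\oplus\cl M$ is block diagonal. This says that $\bigoplus\tilde\varphi_i$ takes values in $\cl E$.
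\end{proof}

The next lemma is suggested by \cite{DR}, where failure of C*-nuclearity for the same graphs is deduced from Kavruk's results on Riesz interpolation and $\cl W_{2,3}$.

\begin{lemma}\label{graphlemma}
Suppose that $G$ is not 2-chordal and $M_k(\cl S_G)$ is admissible for all $k$. Then, for some $N\geq3$, every $N$-block system is admissible.
\end{lemma}

\begin{proof}
Let $\cl E\subseteq B(\cl K)$ be an $N$-block system. It is enough to label the vertices $j$ of $G$ by subspaces $\cl F_j$, together spanning $\cl K$, so that
\begin{equation}\label{label}
\cl E=\{x\in B(\cl K):\ x\cl F_i\perp\cl F_j\text{ whenever $i\neq j$ are non-adjacent}\}.
\end{equation}
Indeed, let $p_j$ be the projection onto $\cl F_j$ and let $V:\cl K^{|G|}\to\cl K$ be the surjection $(\xi_j)\mapsto\sum p_j\xi_j$. Then $x\in\cl E$ if and only if $V^*xV=[p_ixp_j]$ lies in $B(\cl K)\otimes\cl S_G$. Given a cp map $\varphi:\cl S_1\to\cl E$, we extend $V^*\varphi(\cdot)V$ with values in $B(\cl K)\otimes\cl S_G$ and apply $(*)$. Since vertices may be labelled by $\{0\}$, we only need to label the forbidden graphs of Subsection \ref{graphs}.

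\smallskip

For $1\leq j<N$ put $\cl M_j=\cl M\cap(\cl K_j\oplus\cl K_{j+1})$. This is the graph of an invertible operator $\cl K_j\to\cl K_{j+1}$, and $\cl M_1+\dots+\cl M_{N-1}=\cl M$. For the cycle $C_m$ take $N=m-2$, and label the vertices in cyclic order by
$$
\cl K_1,\ \cl M_1,\ \dots,\ \cl M_{N-1},\ \cl K_N,\ \cl L.
$$
Leaving $\cl L$ aside, the labels before $\cl M_j$ span $\cl K_1\oplus\dots\oplus\cl K_j$ and those after it span $\cl K_{j+1}\oplus\dots\oplus\cl K_N$. So the conditions in \eqref{label} not involving $\cl L$ say exactly that $x\in\bigoplus B(\cl K_i)$. The vertex $\cl L$ is non-adjacent precisely to the vertices $\cl M_j$, so the remaining conditions say that $x\cl L\perp\cl M$ and $x\cl M\perp\cl L$. This proves \eqref{label}.

\smallskip

For the other five graphs take $N=3$ and label their complements as follows:
\begin{enumerate}
\item[(a)] the edge $(\cl L,\cl M)$ and the triangle $(\cl K_1,\cl K_2,\cl K_3)$;
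\item[(b)] the edges $(\cl L,\cl M)$, $(\cl K_1,\cl K_2\oplus\cl K_3)$ and $(\cl K_2,\cl K_3)$;
\item[(c)] the edge $(\cl L,\cl M)$ and the path $(\cl K_1,\cl K_2,\cl K_3,\cl K_1)$;
\item[(d)] the path $(\cl K_1,\cl K_3,\cl M_1,\cl L,\cl M_2,\cl K_1)$;
\item[(e)] the cycle $(\cl K_1,\cl K_2,\cl K_3,\cl M_1,\cl L,\cl M_2)$.
\end{enumerate}
In each case the edges at $\cl L$ give $x\cl L\perp\cl M$ and $x\cl M\perp\cl L$, and the other edges say exactly that $x$ is block diagonal. For (d) and (e) this uses $\cl K_1+\cl M_1=\cl K_2+\cl M_1=\cl K_1\oplus\cl K_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (1), and then identify (4) with a case of (2). The first implication is part of (K1). The second follows from \eqref{max} and Arveson's extension theorem.

\smallskip

(3) $\Rightarrow$ (1): We first note that $\cl S_{C_m}$ is a retract of $M_m(\cl P_m)$. If $\mu$ is the uniform average on $\bb Z_m$, the required maps are
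$$
[x_{ij}]\longmapsto[x_{ij}u^{i-j}]\qquad\text{and}\qquad[f_{ij}]\longmapsto[\mu(f_{ij}u^{j-i})].
$$
They are ucp, being obtained from conjugation by the unitary ${\rm diag}(u^i)$. The second takes values in $\cl S_{C_m}$ because $\mu(fu^l)=0$ for $f\in\cl P_m$ unless $l\equiv0,\pm1$ modulo $m$. So (3) for $\cl P_m$ implies (3) for $\cl S_{C_m}$.

As $\cl W_{p,q}\cong\cl W_{q,p}$, one of Lemmas \ref{NPlemma} and \ref{graphlemma} now applies in every case. Thus all $N$-block systems are admissible for some $N\geq3$. By Lemma \ref{encode} every matrix system is admissible, and (K1) gives (1).

\smallskip

Finally, (4) is condition (2) for $\cl R=\cl W_{2,3}$, by the following argument from \cite{KRiesz}. After rescaling coordinates, $\cl W_{2,3}^*\cong\ell_5^\infty/J$, where $J$ is spanned by $(1,1,-1,-1,-1)$. By projectivity of max \cite{Han}, $\cl S\tmax(\ell_5^\infty/J)$ is the operator system quotient of $\cl S\otimes\ell_5^\infty$ by $\cl S\otimes J$. So the class of a self-adjoint tuple $(-x_1,-x_2,y_1,y_2,y_3)$ over $M_k(\cl S)$ is strictly positive if and only if $x_i<c<y_j$ for some self-adjoint $c\in M_k(\cl S)$ and all $i,j$. Hence (4) says that the canonical map in (2) reflects strict positivity at each matrix level. By the Archimedean property this is equivalent to (2).
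\end{proof}

Let us call a matrix system $\cl R$ a \textit{detector} if (2) implies (1) for all pairs $\cl S_1\subseteq\cl S_2$. Thus $\cl P_5$, $\cl W_{2,3}$ and $\cl W_6$ are detectors. With $\cl R=\cl W_6$, Theorem \ref{main} and the next result answer both parts of the question in \cite[Sec.~2]{K}.

\begin{theorem}\label{WEP}
Let $\cl R$ be a detector. An operator system $\cl S$ has WEP if and only if $\cl S\tmin\cl R^*=\cl S\tmax\cl R^*$.
\end{theorem}

\begin{proof}
One direction is (K2). If the equality holds, then by injectivity of min the composition of the ucp maps
$$
\cl S\tmax\cl R^*\longrightarrow I(\cl S)\tmax\cl R^*\longrightarrow I(\cl S)\tmin\cl R^*
$$
is a complete order embedding. Then so is the first map, and $\cl S$ is w.r.i.\ in $I(\cl S)$.
\end{proof}

The only operator systems of dimension less than three are $\bb C$ and $\bb C^2$, which are nuclear and so test nothing. Thus $\cl P_5$ has the least possible dimension. Since $M_k(\cl S\tmax\cl T)=\cl S\tmax M_k(\cl T)$, the following shows that unboundedly many matrix levels are also necessary.

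\begin{proposition}
For every $d$ there is a pair $\cl S_1\subseteq\cl S_2$, with $\cl S_1$ not w.r.i.\ in $\cl S_2$, such that $\cl S_1\tmax\cl T\to\cl S_2\tmax\cl T$ is an order embedding at the first matrix level whenever $\dim\cl T\leq d$.
\end{proposition}

\begin{proof}
Let $\cl S_1\subseteq C(\bb T)$ be the trigonometric polynomials of degree at most $n$. Let $\varphi:\cl S_1\to\cl V_\varphi$ run, up to isomorphism, over all ucp maps into operator systems of dimension at most $d$. These include the point evaluations, so together they embed $\cl S_1$ in the $\ell^\infty$-product $\cl S_2=\prod_\varphi\cl V_\varphi$. By \eqref{max}, a state on $\cl S_1\tmax\cl T$ is a ucp map from $\cl S_1$ to an Effros system $[g]\subseteq\cl T^*$. If $\dim\cl T\leq d$, a coordinate projection extends it to $\cl S_2$. So all states extend, and we have an order embedding.

By an Auerbach basis of $\cl V_\varphi$ and the Hahn--Banach theorem, each $\varphi$ has a linear extension $C(\bb T)\to\cl V_\varphi$ of norm at most $d$. If $\cl S_1=\cl S_1^{**}$ were w.r.i.\ in $\cl S_2$, we would obtain a projection of $C(\bb T)$ onto $\cl S_1$ of norm at most $d$. By the classical averaging over rotations, the $n$th Fourier partial sum operator would then have norm at most $d$. This fails for large $n$.
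\end{proof}

\section{C*-systems and Nuclearity}

By \cite[Thm.~2.3]{K}, $\cl S$ is a C*-system if c and max agree on $\cl S\otimes\cl R^*$ for all matrix systems $\cl R$. In fact any one operator system which is not itself a C*-system will do.

\begin{theorem}\label{dichotomy}
The following are equivalent for operator systems $\cl S$ and $\cl T$:
\begin{enumerate}
\item $\cl S\tc\cl T=\cl S\tmax\cl T$;
\item at least one of $\cl S$ and $\cl T$ is a C*-system.
\end{enumerate}
\end{theorem}

We need a lemma. It is a form of the non-uniqueness of maximal representing maps for non-simplices \cite{KS}, and we give a direct proof.

\begin{lemma}\label{vectors}
If $\cl T$ is not a C*-system, then there are a maximal ucp map $\sigma:\cl T\to B(\cl K)$, unit vectors $\eta_\pm\in\cl K$ and a self-adjoint $b\in C_u^*(\cl T)$ such that
\begin{equation}\label{eta}
\ip{\sigma(t)\eta_+}{\eta_-}=0\quad(t\in\cl T),\qquad\ip{\sigma(b)\eta_+}{\eta_-}>0.
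\end{equation}
\end{lemma}

\begin{proof}
Take a maximal dilation of the direct sum of all ucp maps $\cl T\to M_k$, $k\geq1$, and let $\sigma$ be a countably infinite multiple of it. Put $\cl N=\sigma(\cl T)''$. Every cp map $\cl T\to M_k$ has the form $V^*\sigma(\cdot)V$, so it comes from a normal cp map on $\cl N$. If $\sigma(\cl T)$ were weak* dense in $\cl N$, the restriction map $\cl N_*\to\cl T^*$ would therefore be a bijective complete order isomorphism. Its adjoint would identify $\cl T^{**}$ with $\cl N$, contrary to assumption.

So some non-zero normal functional on $\cl N$ vanishes on $\sigma(\cl T)$. It is non-zero at $\sigma(b)$ for some self-adjoint $b\in C_u^*(\cl T)$. Because of the infinite multiplicity it has the form $\ip{\,\cdot\,\eta_+}{\eta_-}$, and we multiply the vectors by suitable scalars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
(2) $\Rightarrow$ (1) is (K3). Suppose that neither system is a C*-system. We construct a cp map on $\cl S\tmax\cl T$ which is not of the form \eqref{dil}.

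Choose $\sigma,\eta_\pm,b$ for $\cl T$ as in Lemma \ref{vectors}. Apply the lemma also to $\cl S$, and replace the two orthonormal vectors it provides by their normalized sum and difference. We get a maximal map $\pi:\cl S\to B(\cl H)$, unit vectors $\xi_\pm$ and a self-adjoint $a\in C_u^*(\cl S)$ with
\begin{equation}\label{xi}
\ip{\pi(s)\xi_+}{\xi_+}=\ip{\pi(s)\xi_-}{\xi_-}\quad(s\in\cl S),\qquad\ip{\pi(a)\xi_+}{\xi_+}\neq\ip{\pi(a)\xi_-}{\xi_-}.
\end{equation}
Let $\cl H_\pm$ be two copies of $\cl H$. Define $J_\pm:\cl H_\pm\oplus\cl K\to\cl H\otimes\cl K$ and maps $\Phi_\pm$ on $\cl S\otimes\cl T$ by
$$
J_\pm(h,k)=h\otimes\eta_\pm+\xi_\pm\otimes k,\qquad\Phi_\pm(s\otimes t)=J_\pm^*(\pi(s)\otimes\sigma(t))J_\pm.
$$
By \eqref{xi} the maps $\Phi_\pm$ have the same compression to $\cl K$. So there is a linear map
$$
\Phi:\cl S\otimes\cl T\to B(\cl H_+\oplus\cl K\oplus\cl H_-)
$$
whose compressions to $\cl H_\pm\oplus\cl K$ are $\Phi_\pm$ and whose two blocks between $\cl H_+$ and $\cl H_-$ are zero.

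\smallskip

We claim that $\Phi$ is jointly cp. Let $s\in M_p(\cl S)^+$ and $t\in M_q(\cl T)^+$, and put $C_+=\pi^{(p)}(s)^{1/2}$ and $B=\sigma^{(q)}(t)^{1/2}$. By \eqref{xi}, $\|C_+(v\otimes\xi_+)\|=\|C_+(v\otimes\xi_-)\|$ for $v\in\bb C^p$. An isometry between finite-dimensional subspaces extends to a unitary. So there is a unitary $Q$ on $\bb C^p\otimes\cl H$ such that $C_-=QC_+$ satisfies $C_-(v\otimes\xi_-)=C_+(v\otimes\xi_+)$ for all $v$. With the tensor factors suitably ordered, consider
$$
\Gamma_\pm=(C_\pm\otimes B)(1_{pq}\otimes J_\pm)\quad\text{on }\ \bb C^{pq}\otimes(\cl H_\pm\oplus\cl K).
$$
Then $\Gamma_\pm^*\Gamma_\pm=\Phi_\pm^{(pq)}(s\otimes t)$. The two operators agree on $\bb C^{pq}\otimes\cl K$, so they define a single operator $\Gamma$ on $\bb C^{pq}\otimes(\cl H_+\oplus\cl K\oplus\cl H_-)$. It maps $\bb C^{pq}\otimes\cl H_\pm$ into $(\bb C^p\otimes\cl H)\otimes\{B(w\otimes\eta_\pm):w\in\bb C^q\}$, and these two spaces are orthogonal by \eqref{eta}. Hence $\Phi^{(pq)}(s\otimes t)=\Gamma^*\Gamma\geq0$, as claimed.

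\smallskip

Now assume (1), and write $\Phi$ as in \eqref{dil} with $W=[\,V_+\ \ U\ \ V_-\,]$. The diagonal blocks of $\Phi(s\otimes1)$ and $\Phi(1\otimes t)$ give $V_\pm^*\rho(s)V_\pm=\pi(s)$ and $U^*\tau(t)U=\sigma(t)$. So $V_\pm$ and $U$ are isometries, and by maximality
$$
\rho(a)V_\pm=V_\pm\pi(a),\qquad\tau(b)U=U\sigma(b).
$$
Since $\rho(a)$ commutes with $\tau(b)$, the self-adjoint operator $E=U^*\rho(a)U$ commutes with $\sigma(b)$. The off-diagonal blocks of $\Phi(1\otimes1)$ give $U^*V_\pm h=\ip{h}{\xi_\pm}\eta_\pm$. In particular the unit vectors $V_\pm\xi_\pm$ and $U\eta_\pm$ have inner product $1$, so they are equal. Therefore
$$
E\eta_\pm=U^*\rho(a)V_\pm\xi_\pm=U^*V_\pm\pi(a)\xi_\pm=\ip{\pi(a)\xi_\pm}{\xi_\pm}\,\eta_\pm.
$$
By \eqref{xi}, the vectors $\sigma(b)\eta_+$ and $\eta_-$ lie in different eigenspaces of $E$. They are thus orthogonal, contradicting \eqref{eta}.
\end{proof}

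\begin{corollary}
\begin{enumerate}
\item An operator system $\cl S$ is a C*-system if and only if $\cl S\tmin\cl P_4=\cl S\tmax\cl P_4$.
\item For finite-dimensional $\cl S$ and $\cl T$, we have $\cl S\tmin\cl T=\cl S\tmax\cl T$ if and only if one of them is completely order isomorphic to a C*-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\cl P_4$ is C*-nuclear, $\cl S\tc\cl P_4\subseteq C_u^*(\cl S)\tmax\cl P_4=C_u^*(\cl S)\tmin\cl P_4$. So min and c agree on $\cl S\otimes\cl P_4$. Also $\cl P_4$ is not a C*-system, because it has dimension three and its cone has four extreme rays. Theorem \ref{dichotomy} now gives (1). It also gives (2), since $\min\leq{\rm c}\leq\max$ and finite-dimensional C*-algebras are nuclear.
\end{proof}

Following \cite{K}, $\cl S$ is \textit{C*-quasi-nuclear} if $\cl S\tmax\cl A\subseteq\cl S\tmax\cl B$ for every unital inclusion of C*-algebras $\cl A\subseteq\cl B$. The next theorem answers the last question of \cite{K}. The proof adapts Lance's argument for C*-algebras, recalled in \cite[Sec.~3]{K}, with a maximal map on the tensor product in place of a representation.

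\begin{theorem}\label{quasi}
An operator system is C*-quasi-nuclear if and only if it is C*-nuclear.
\end{theorem}

\begin{proof}
C*-nuclear systems are C*-quasi-nuclear by injectivity of min. Conversely, let $\cl S$ be C*-quasi-nuclear and let $\cl A$ be a unital C*-algebra. Dilate a unital complete order embedding of $\cl S\tmax\cl A=\cl S\tc\cl A$ to a maximal map $\Phi$ into $B(\cl H)$. Then $\Phi$ is again a complete order embedding. By \eqref{dil} and maximality, $\Phi(s\otimes a)=\rho(s)\tau(a)$ for ucp maps $\rho,\tau$ into $B(\cl H)$ with commuting ranges.

Put $\cl N=\rho(\cl S)'$, so that $\tau(\cl A)\subseteq\cl N$. By hypothesis and Arveson's theorem, the ucp map $s\otimes y\mapsto\rho(s)y$ on $\cl S\tmax\cl N$ extends to $\cl S\tmax B(\cl H)$. By \eqref{dil} the extension has the form $V^*\rho_1(s)\tau_1(y)V$, with $V$ an isometry and $\rho_1,\tau_1$ commuting ucp maps. Now $s\otimes a\mapsto\rho_1(s)\tau_1(\tau(a))$ is a ucp dilation of $\Phi$, so $\rho_1(s)V=V\rho(s)$ by maximality. Hence $y\mapsto V^*\tau_1(y)V$ maps $B(\cl H)$ into $\cl N$. It fixes $\cl N$, and so $\cl N$ is injective.

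For an injective von Neumann algebra the product map $\cl N'\otimes\cl N\to B(\cl H)$ is min-continuous (\cite{Connes}, \cite{EL}; see \cite[Secs.~3.8 and 9.3]{BO}). Composing it with $\rho\otimes\tau$, we see that $\Phi$ is cp on $\cl S\tmin\cl A$. Thus $\cl S\tmin\cl A=\cl S\tmax\cl A$.
\end{proof}

With $\cl R=\cl W_6$, the following removes the C*-system hypothesis from \cite[Thm.~3.1]{K} and answers the question stated after it.

\begin{theorem}\label{nuclear}
Let $\cl R\subseteq M_n$ be a detector. An operator system $\cl S$ is nuclear if and only if $\cl S\tmin\cl R=\cl S\tmax\cl R$.
\end{theorem}

\begin{proof}
Only sufficiency needs proof. The equality gives $\cl S\tmax\cl R\subseteq\cl S\tmax M_n$. Let $f$ be a state on $\cl S$. We first show that $[f]$ has WEP. By \eqref{min}, a positive element $x$ of $M_k([f]\tmin\cl R^*)$ is a cp map $\cl R\to M_k([f])$. By \eqref{max} and Arveson's theorem this map extends to a cp map $M_n\to M_k(\cl S^*)$, whose values lie in $M_k([f])$ by Subsection 1.1. The extension is a positive element of
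$$
M_k([f]\tmin M_n^*)=M_k([f]\tmax M_n^*),
$$
and the cp restriction map $M_n^*\to\cl R^*$ carries it to $x$. So $x$ is positive for max, and $[f]$ has WEP by Theorem \ref{WEP}.

We continue as in the proof of \cite[Thm.~3.2]{K}. By (K1), $\cl S\tmax[f]\subseteq\cl S\tmax I([f])$. So by \eqref{max} the inclusion $[f]\to\cl S^*$ has a cp extension to $I([f])$, again with values in $[f]$. Thus $[f]$ is injective. Now let $\cl T_1\subseteq\cl T_2$. A state on $\cl S\tmax\cl T_1$ is a ucp map from $\cl T_1$ to some $[f]$, so it extends to $\cl S\tmax\cl T_2$. Applying this to $M_k(\cl T_1)\subseteq M_k(\cl T_2)$ for all $k$, we get $\cl S\tmax\cl T_1\subseteq\cl S\tmax\cl T_2$. In particular $\cl S$ is C*-nuclear by Theorem \ref{quasi}, and for every $\cl T$
$$
\cl S\tmax\cl T\subseteq\cl S\tmax C_u^*(\cl T)=\cl S\tmin C_u^*(\cl T).
$$
Hence $\cl S$ is nuclear.
\end{proof}

\begin{corollary}
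Among the systems $\cl P_m$, $\cl W_{p,q}$ and $\cl S_G$, the detectors are exactly those listed in Theorem \ref{main}. All the others are C*-nuclear.
\end{corollary}

\begin{proof}
Theorem \ref{nuclear}, applied to a non-nuclear C*-algebra, shows that a detector is never C*-nuclear. The unlisted systems are $\cl P_3=\ell_3^\infty$, $\cl W_{1,q}\cong\cl W_{q,1}\cong\ell_q^\infty$, $\cl P_4\cong\cl W_{2,2}$, and the systems of 2-chordal graphs. These are C*-nuclear (see Subsection \ref{graphs}).
\end{proof}

\noindent\textbf{Question:} Is every matrix system either C*-nuclear or a detector? We have proved this only for the three families above.

\smallskip

To summarize, the square and the pentagon decide three properties of an arbitrary operator system $\cl S$:
\begin{align*}
\cl S\text{ is nuclear}&\iff\cl S\tmin\cl P_5=\cl S\tmax\cl P_5;\\
\cl S\text{ has WEP}&\iff\cl S\tmin\cl P_5^*=\cl S\tmax\cl P_5^*;\\
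\cl S\text{ is a C*-system}&\iff\cl S\tmin\cl P_4=\cl S\tmax\cl P_4.
\end{align*}

\end{document}
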